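\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title{Minimal Models and Derived Categories for Complete Intersections in Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\MF}{MF}
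\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\maketitle

\begin{abstract}
We show that the derived category of a smooth complete intersection in a toric variety decreases along the minimal model program with scaling of an ambient ample class. The smooth minimal models obtained in this way are all derived equivalent. The dimension and the equations are arbitrary, and the program may pass through singular varieties.
\end{abstract}

\section{Introduction}

\subsection{The minimal model program and derived categories}
Bondal and Orlov \cite{BO} and Kawamata \cite{Ka02} proposed that the minimal model program (MMP) makes the derived category smaller. Divisorial contractions and flips should give fully faithful functors, and flops should give equivalences. The derived category of a variety should then contain a single ``minimal'' subcategory which accounts for all of its minimal models. This is the picture described in the introduction of Chen's paper \cite{Ch}.

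For flops of smooth threefolds the prediction is a theorem of Bridgeland \cite{Br}. Chen extended it to terminal Gorenstein threefolds, and Van den Bergh \cite{VdB} gave another proof. These arguments need the fibers of the contraction to be curves. Kawamata \cite{Ka06} treated the MMP for toric varieties.

In higher dimensions there are two difficulties. The fibers can be large. Moreover, an MMP which starts and ends with smooth varieties may pass through singular ones, so that a theorem about one step between smooth varieties cannot be iterated. Some control of the whole program is necessary: N.~Zhang and S.~Zhang \cite{ZZ} have shown that an inequality between canonical classes does not by itself give a fully faithful functor.

\subsection{The main theorem}
Let $P$ be a projective simplicial toric variety whose class group is torsion free, and let $D_1,\dots,D_c$ be effective divisors on $P$. Let $W$ be a connected component of the scheme $D_1\cap\dots\cap D_c$. We assume that $W$ has codimension $c$ and dimension $n\geq 1$, that it lies in the smooth locus of $P$, and that one of the following holds:
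\begin{enumerate}[(A)]
\item $W$ is smooth, or
\item $W$ has terminal (necessarily Gorenstein) singularities and the $D_j$ are nef.
\end{enumerate}
The equations need not be general. In case (A) no positivity is assumed.

Let $H$ be an ample $\Q$-divisor class on $P$. For a rational number $t\geq0$ such that $H|_W+tK_W$ is big, put
\[ W_t=\Proj\bigoplus_k H^0\bigl(W,k(H|_W+tK_W)\bigr), \]
where $k$ runs over the multiples of a sufficiently divisible integer. These are the varieties which occur in the MMP with scaling of $H$. We do not require them to be $\Q$-factorial.

\begin{Thm}\label{main}
Let $H$ lie outside a certain finite union of hyperplanes. For $t$ outside a finite set, the following hold.
\begin{enumerate}[(1)]
\item $W_t$ has terminal singularities. It is the coarse space of a normal Deligne--Mumford stack $\mW_t$ which is a local complete intersection and agrees with $W_t$ in codimension one. If $W_t$ is smooth, then $\mW_t=W_t$.
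\item There is a decreasing family of semiorthogonal components $\mA_t\subset D^b(W)$, with $\mA_0=D^b(W)$, and there are fully faithful functors $\Perf(\mW_t)\to\mA_t$.
\item If $\mW_s$ is smooth, then $D^b(\mW_s)$ is a semiorthogonal component of $D^b(W)$, and there is a fully faithful functor $\Perf(\mW_t)\to D^b(\mW_s)$ for $t\geq s$.
\item Assume that $K_W$ is pseudoeffective. For $t\gg0$ the stack $\mW_t=\mW_{\min}(H)$ does not depend on $t$ and has nef canonical class. There is a thick subcategory $\mM\subset D^b(W)$, independent of $H$ up to equivalence, which contains $\Perf(\mW_{\min}(H))$. It equals $D^b(\mW_{\min}(H))$ whenever that stack is smooth.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor}
Let $X$ and $X'$ be smooth projective varieties birational to $W$, with nef canonical classes. Assume that each of them has an ample divisor which is the strict transform of the restriction to $W$ of an ample divisor on $P$. Then $D^b(X)\cong D^b(X')$, and this category is a semiorthogonal component of $D^b(W)$.
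\end{Cor}

The assumption on $X$ holds, for example, if $W\dashrightarrow X$ is a morphism and the ample cone of $P$ maps onto the ample cone of $W$.

\subsection{Earlier work}
The categorical tools are known, and we quote them in Appendix~\ref{app}. By Isik \cite{Is}, Shipman \cite{Sh} and Hirano \cite{Hi}, the derived category of a complete intersection is a category of matrix factorizations. By Ballard, Favero and Katzarkov \cite{BFK}, such a category becomes smaller when the linearization of a torus action moves in the direction of the canonical character; see also Halpern-Leistner \cite{HL}. In \cite{BDFKK} this is used to follow the MMP of a toric variety.

Herbst and Walcher \cite{HW} and Favero and Kelly \cite{FK} used these tools to obtain equivalences between Calabi--Yau complete intersections, and Favero, Kaplan and Kelly \cite{FKK} used them to study Kuznetsov components. The idea that a partially compactified Landau--Ginzburg model resolves a singular complete intersection is found in the work of Aspinwall \cite{As} and of Kelly and Malter \cite{KM}. Minimal models of nondegenerate toric hypersurfaces were constructed by Ishii \cite{Ish} and Batyrev \cite{Ba}.

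Our contribution is to show that, for arbitrary equations, these changes of linearization can be made to compute the MMP of $W$ itself, and that the result does not depend on $H$. There are two obstacles.

\subsection{New components and new divisors}
When $P$ is flipped, the equations of $W$ could acquire new components meeting the strict transform of $W$. The strict transform could also acquire new divisors. We show that neither happens when one moves in the direction of the canonical class (Proposition~\ref{flip}). The proof compares two estimates for the order of the Poincar\'e residue along a new divisor. The conductor gives an upper bound, and the discrepancies of $W$ give an incompatible lower bound.

\subsection{Descent to a fixed locus}
The program for $P$ may end before the program for $W$ does. For instance, let $W=\{x_0a+x_1b=0\}\subset X\times\mathbf{P}^1$ be the blow-up of a complete intersection $X$ along $a=b=0$. The contraction $W\to X$ is induced by a toric fibration, not by a toric birational map.

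We show that in every such case the image of $W$ is again a terminal complete intersection, for a smaller torus and a subset of the equations (Proposition~\ref{descent}). On the side of categories we then pass to the component which the wall-crossing would otherwise discard. Different choices of $H$ lead to different subsets of the equations. We compare them in Proposition~\ref{indep}.

\subsection{Comments and further developments}
We do not prove the conjecture of Bondal and Orlov for arbitrary flops. The complete intersection hypothesis is used in Lemmas~\ref{conductor} and~\ref{connected} and in the construction of the categories. Even for a complete intersection, we compare only those minimal models which are reached from ample classes of $P$. Other flops may require sections which are not restrictions of polynomials, and our method does not supply them.

\subsection{Plan of the paper}
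In Section~2 we express discrepancies in terms of the residue. In Section~3 we run the MMP. In Section~4 we construct the functors. In Section~5 we compare different polarizations and prove Theorem~\ref{main} and Corollary~\ref{cor}.

\subsection{Notation}
We work over $\C$. We write $D^b$ for the bounded derived category of coherent sheaves and $\Perf$ for the category of perfect complexes. A \emph{summand} of a triangulated category is a component of a decomposition which is orthogonal in both directions. If $X$ is normal with $K_X$ $\Q$-Cartier and $F$ is a prime divisor over $X$, then $A_X(F)$ is the log discrepancy. Thus $X$ is terminal exactly when $A_X(F)>1$ for all exceptional $F$.

\section{Presentations and discrepancies}

\subsection{Presentations}
\begin{Def}
A \emph{presentation} consists of a torus $T$ of rank $r$ with character lattice $M$, an affine space $\A^N$ with coordinates $x_i$ of degrees $\chi_i\in M$, homogeneous polynomials $f_1,\dots,f_c$ of degrees $d_j\in M$, and an irreducible component $Y$ of the scheme $Z=\{f_1=\dots=f_c=0\}$, such that
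\begin{enumerate}[(P.1)]
\item the $\chi_i$ lie in an open half-space of $M_\R$, and
\item at a general point of $Y$, the scheme $Z$ is smooth of codimension $c$ and $T$ acts freely.
\end{enumerate}
\end{Def}

We give $Y$ its reduced structure. Put
\[ \kappa=\sum_j d_j-\sum_i\chi_i,\qquad \K=\C(Y)^T,\qquad n=N-c-r. \]
Let $\Sigma\subset M_\R$ be the cone spanned by the degrees of those $x_i$ which do not vanish identically on $Y$. It has dimension $r$.

A \emph{wall} is a hyperplane spanned by some of the $\chi_i$ and $d_j$. A point of $M_\R$ is \emph{generic} if it lies on no wall and \emph{simple} if it lies on exactly one. A \emph{chamber} is a connected component of the set of generic points.

A point of $\A^N$ is $\theta$-semistable if $\theta$ lies in the cone spanned by the degrees of its nonzero coordinates. Denote by $Y_\theta\subset Y$ the semistable locus. For generic $\theta\in\Sigma$ it depends only on the chamber, and its points have finite stabilizers. Put $\mX_\theta=[Y_\theta/T]$. Its coarse space $X_\theta$ is a projective variety with function field $\K$. A character $\chi$ defines a $\Q$-Cartier class $\rho(\chi)$ on $X_\theta$, whose sections are the functions of degree $\chi$. The class $\rho(\theta)$ is ample.

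\begin{Def}
A generic point $\theta\in\Sigma$ is \emph{good} if
\begin{enumerate}[(G.1)]
\item at all points of $Y_\theta$ outside a subset of codimension at least two, $Z$ is smooth of codimension $c$ and $T$ acts freely, and
\item $X_\theta$ has terminal singularities.
\end{enumerate}
\end{Def}

Let $\eta$ be the Poincar\'e residue of $dx_1\wedge\dots\wedge dx_N/(f_1\cdots f_c)$. It is a rational volume form on $Y$ of degree $-\kappa$. If $I$ is a set of $N-c$ indices and $J_I$ is the minor of $(\partial f_j/\partial x_i)$ formed from the columns outside $I$, then
\begin{equation}\label{res}
dx_I|_Y=\pm J_I\,\eta .
\end{equation}

\subsection{Two lemmas on complete intersections}
The scheme $Z$ may have components of excess dimension, so we include proofs of the next two lemmas.

\begin{Lem}\label{conductor}
Let $\nu:Y^\nu\to Y$ be the normalization and let $\Gamma\subset Y^\nu$ be a prime divisor. Then $\ord_\Gamma\eta\leq0$. If equality holds, then $Z$ is smooth of codimension $c$ at a general point of $\nu(\Gamma)$.
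\end{Lem}

\begin{proof}
The grading plays no role here. Let $\mathfrak p$ be the ideal of $Y$. Adding elements of $\mathfrak p^2$ to the $f_j$ does not change the Jacobian matrix along $Y$, so it affects neither $\eta$ nor the conclusion. A prime ideal of height less than $c$ does not contain $\mathfrak p^2$. By prime avoidance we may therefore modify the $f_j$ one at a time so that they form a regular sequence. Then the residue generates the dualizing sheaf of $Z$.

Localize at the generic point $\xi$ of $\nu(\Gamma)$. Duality for the finite map $Y^\nu\to Z$ gives
\[ \nu_*\omega_{Y^\nu}=\{\varphi(1)\,\eta:\ \varphi\in\Hom_{\mO_Z}(\nu_*\mO_{Y^\nu},\mO_Z)\}. \]
A generator of $\omega_{Y^\nu}$ at $\Gamma$ can thus be written as $h\eta$ with $h=\varphi(1)\in\mO_{Z,\xi}$. Hence $\ord_\Gamma\eta=-\ord_\Gamma h\leq0$.

If equality holds, then $h$ is a unit. Since $\mathfrak ph=0$, we have $Z=Y$ at $\xi$. The map $\varphi$ is then multiplication by $h$, so $\nu_*\mO_{Y^\nu}=\mO_Z$ at $\xi$. Thus $\mO_{Z,\xi}$ is a discrete valuation ring.
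\end{proof}

\begin{Lem}\label{connected}
Assume that $\theta$ satisfies {\rm(G.1)}. Then $Y_\theta$ is a connected component of the semistable locus of $Z$, and $Z$ is a normal complete intersection along it. The variety $X_\theta$ is normal and $K_{X_\theta}\sim_\Q\rho(\kappa)$. If $X_\theta$ is smooth, then $\mX_\theta=X_\theta$.
\end{Lem}

\begin{proof}
By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, the completion of $Z$ at a closed point cannot be disconnected by removing a closed subset of dimension less than $N-c-1$. By (G.1), the other components of $Z$ meet $Y_\theta$ in dimension at most $N-c-2$. So they do not meet it at all. Hence $Z$ is a complete intersection along $Y_\theta$. It is smooth in codimension one and therefore normal.

The map $Y_\theta\to X_\theta$ is a $T$-torsor outside codimension two. Contracting $\eta$ with the vector fields which generate the action gives the formula for the canonical class.

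The graded pieces of the direct image of $\mO_{Y_\theta}$ are reflexive of rank one. If $X_\theta$ is smooth, they are line bundles. The multiplication maps between them are isomorphisms in codimension one, hence everywhere. So $Y_\theta\to X_\theta$ is a torsor.
\end{proof}

\subsection{Invariant divisors}
Choose homogeneous rational functions $t_1,\dots,t_r$ on $Y$ whose degrees form a basis of $M$. Then $\C(Y)=\K(t_1,\dots,t_r)$. We write $t^\chi$ for the monomial of degree $\chi$.

An \emph{invariant divisor} is a $T$-invariant divisorial valuation $\Gamma$ of $\C(Y)$ with value group $\mathbf Z$. Its restriction to $\K$ is either trivial, in which case we put $m=0$, or equal to $m\ord_F$ for an integer $m\geq1$ and a prime divisor $F$ of $\K$. By invariance, $\Gamma$ is the monomial valuation
\[ \Gamma\Bigl(\sum_\chi g_\chi t^\chi\Bigr)=\min_\chi\bigl(m\ord_F g_\chi+\langle b,\chi\rangle\bigr), \]
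where $(m,b)\in\mathbf Z\oplus M^\vee$ is primitive. Conversely, all such data define an invariant divisor.

Let $z_1,\dots,z_n$ be local coordinates at a general point of $F=\{z_1=0\}$, and put $\omega_F=\dlog z_1\wedge dz_2\wedge\dots\wedge dz_n$. If $m=0$, take any nonzero $n$-form of $\K$ instead. Write
\[ \eta=g\cdot\omega_F\wedge\dlog t_1\wedge\dots\wedge\dlog t_r , \]
where $g$ has degree $-\kappa$. The logarithmic form on the right has a simple pole along $\Gamma$, as on a toric variety. Hence
\begin{equation}\label{a}
a(\Gamma):=1+\ord_\Gamma\eta=\Gamma(g).
\end{equation}

Fix a generic $\theta\in\Sigma$, and let $\xi\in X_\theta$ be the center of $\Gamma|_\K$. Let $I$ be the set of indices $i$ such that $x_i$ does not vanish on the fiber over $\xi$. The $\chi_i$ with $i\in I$ span a cone which contains $\theta$ in its interior. Define a linear form $\mu=\mu^\theta_\Gamma$ on $M_\Q$ by
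\[ \mu(\chi_i)=\Gamma(x_i)\qquad(i\in I). \]
This is well defined, because a Laurent monomial of degree zero in these variables is a unit at $\xi$.

\begin{Lem}\label{mu}
Notation as above.
\begin{enumerate}[(1)]
\item If $h$ is a nonzero homogeneous regular function on $Y$, then $\Gamma(h)\geq\mu(\deg h)$.
\item $\Gamma$ has a center on $Y_\theta$ if and only if $\mu=0$. For each $F$ there is exactly one such invariant divisor over $F$. We denote it by $F^\theta$.
\item If $\Gamma$ has a center on $Y$ and $\mu\neq0$, then $\mu(\theta)>0$.
\item If $\theta$ satisfies {\rm(G.1)} and $m\geq1$, then $a(\Gamma)=mA_{X_\theta}(F)-\mu(\kappa)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $U\subset Y_\theta$ be the affine open set where $x_i\neq0$ for all $i\in I$. Then $U/T$ is an affine neighborhood of $\xi$. A power of any homogeneous function $h$ on $U$ is the product of a function on $U/T$ and a Laurent monomial in these $x_i$. Hence $\Gamma(h)\geq\mu(\deg h)$. This proves (1).

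It also shows that $\Gamma$ has a center on $U$ if $\mu=0$. Conversely, a center on $Y_\theta$ lies over $\xi$, hence in $U$, so that $\mu=0$. The equation $\mu=0$ determines $b/m$. This proves (2).

In (3), the numbers $\mu(\chi_i)$ for $i\in I$ are nonnegative and not all zero, and $\theta$ is a combination of these $\chi_i$ with strictly positive coefficients.

For (4), choose a Laurent monomial $s$ of degree $k\kappa$, with $k>0$, which is invertible on $U$. By the proof of Lemma~\ref{connected}, the form $sg^k\omega_F^{\otimes k}$ generates $\mO(kK_{X_\theta})$ at $\xi$. So $\ord_F(sg^k)=kA_{X_\theta}(F)$. Now apply $\Gamma$ and use \eqref{a}.
\end{proof}

For any generic $\theta\in\Sigma$, we put
\[ \alpha_\theta(F)=a(F^\theta)/m(F^\theta). \]

\begin{Prop}\label{criterion}
Assume that $\alpha_\theta(F)\geq1$ for every prime divisor $F$ of $\K$. Then $\theta$ satisfies {\rm(G.1)}, and $\alpha_\theta=A_{X_\theta}$.
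\end{Prop}

\begin{proof}
The locus where the conditions in (G.1) fail is closed and invariant. Suppose that it contains a divisor of $Y_\theta$, and let $\Gamma$ be a prime divisor above it in the normalization. Then $\mu^\theta_\Gamma=0$. Since $\Gamma$ is nontrivial, $m\geq1$. Lemma~\ref{conductor} and the assumption give
\[ 1\geq a(\Gamma)\geq m\geq1 . \]
So $Z$ is smooth of codimension $c$ at a general point of the divisor, and $m=1$. Since $m=1$, the residue field of $\Gamma$ contains homogeneous elements of every degree. Hence $T$ acts freely at a general point of the divisor. This is a contradiction. The last assertion is Lemma~\ref{mu}(4).
\end{proof}

\section{The minimal model program}

Let $(X,L)$ and $(X',L')$ be terminal projective varieties with ample $\Q$-classes. We call a birational map between them a \emph{step of length $s$} if, on a common resolution with projections $p$ and $q$, the classes
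\[ p^*K_X-q^*K_{X'}\quad\text{and}\quad p^*(L+sK_X)-q^*L' \]
are represented by effective $q$-exceptional $\Q$-divisors. In that case, for $t\geq s$, sufficiently divisible multiples of $L+tK_X$ and of $L'+(t-s)K_{X'}$ have the same section ring.

In this section all points of $M_\R$ and all lengths are rational.

\subsection{Moving inside the cone}
\begin{Prop}\label{flip}
Let $\theta$ be good, and assume that $\theta'=\theta+s\kappa$ is a generic point of $\Sigma$, where $s>0$. Then $\theta'$ is good, and $(X_\theta,\rho(\theta))\dashrightarrow(X_{\theta'},\rho(\theta'))$ is a step of length $s$.
\end{Prop}

\begin{proof}
Let $F$ be a prime divisor of $\K$. Put $\Gamma=F^{\theta'}$ and $\mu=\mu^\theta_\Gamma$. By Lemma~\ref{mu}(4),
\begin{equation}\label{change}
\alpha_{\theta'}(F)=A_{X_\theta}(F)-\mu(\kappa)/m .
\end{equation}

If $\mu=0$, then $\Gamma$ has a center on $Y_\theta\cap Y_{\theta'}$. So $X_\theta$ and $X_{\theta'}$ are isomorphic near the generic points of the centers of $F$.

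If $\mu\neq0$, then $\mu(\theta)>0$ by Lemma~\ref{mu}(3). Some monomial whose degree is a positive multiple of $\theta'$ does not vanish at the center of $\Gamma$. So $\mu(\theta')\leq0$ by Lemma~\ref{mu}(1). It follows that $\mu(\kappa)<0$, and hence that $\alpha_{\theta'}(F)>1$.

In both cases $\alpha_{\theta'}(F)\geq1$, so Proposition~\ref{criterion} applies. If $A_{X_{\theta'}}(F)=1$, then $\mu=0$ and $F$ is a divisor on $X_\theta$. It is then also a divisor on $X_{\theta'}$. Thus $X_{\theta'}$ is terminal, and $\mu\neq0$ only for divisors which are exceptional over it.

Regard $t^\chi$ as a rational section of $\rho(\chi)$ on both varieties. The difference of the pull-backs of its two divisors has coefficient $-\mu(\chi)/m$ along $F$. This is nonnegative for $\chi=\kappa$ and for $\chi=\theta'$, which proves the last assertion.
\end{proof}

\subsection{Leaving the cone}
Let $\theta$ be good, and suppose that the ray $\theta+t\kappa$ leaves $\Sigma$ at a simple point $\theta_0=\theta+s\kappa$. By Proposition~\ref{flip} we may assume that it meets no wall before $\theta_0$. Let $\lambda\in M^\vee$ be the primitive inner normal of the facet $\Sigma'$ containing $\theta_0$. Then $\langle\lambda,\kappa\rangle<0$.

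We divide the coordinates into three groups $x$, $z$, $y$, of positive, zero and negative $\lambda$-degree. We divide the equations into $f^+$, $f^0$, $f^-$ in the same way. The coordinates $y$ vanish on $Y$. The projection to the coordinates $z$ is therefore a limit of the action of $\lambda$ on $Y$. It maps $Y$ onto the closed irreducible subset $Y'=Y\cap\{x=y=0\}$.

The \emph{descended data} consist of the torus $T'=T/\lambda$, the coordinates $z$, the equations $f^0|_{x=y=0}$, and $Y'$. We use primes for the associated objects. The point $\theta_0$ is generic for these data. The projection induces a surjective morphism
\[ \pi:X_\theta\longrightarrow X'=Y'_{\theta_0}/T' , \]
and $\rho(\theta_0)$ is the pull-back of the ample class $\rho'(\theta_0)$.

\begin{Prop}\label{descent}
Assume that $\rho(\theta_0)$ is big on $X_\theta$. Then
\begin{enumerate}[(1)]
\item $Z$ is smooth of codimension $c$ at a general point of $Y'$,
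\item the descended data form a presentation with cone $\Sigma'$ and field $\K$, and
\item $\theta_0$ is good for this presentation, and $\pi$ is a step of length $s$.
\end{enumerate}
\end{Prop}

\begin{proof}
\textbf{Step 1.} By bigness, $\dim X'=n$. So $Y'$ is a divisor in $Y$. Let $\Gamma_\lambda$ be the invariant divisor with $(m,b)=(0,\lambda)$. Its center on $Y$ is $Y'$, so it is a prime divisor on the normalization of $Y$. By \eqref{a},
\[ a(\Gamma_\lambda)=-\langle\lambda,\kappa\rangle\geq1 . \]
Lemma~\ref{conductor} now gives (1).

In particular, $\C(Y')$ is the residue field of $\Gamma_\lambda$. The projection therefore identifies it with the subfield $\K(t^\chi:\chi\in\lambda^\perp)$ of $\C(Y)$. Hence $T'$ acts generically freely on $Y'$, with field of invariants $\K$, and $\pi$ is birational.

At a general point of $Y'$ the Jacobian matrix has rank $c$ and is block diagonal with respect to the $\lambda$-degrees. Its kernel is the sum of the tangent space of $Y'$ and a line in the $x$-directions. So the equations $f^0$ cut out $Y'$ transversally there, which proves (2). We also obtain
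\begin{equation}\label{count}
\#y=\#f^-,\qquad \#x=\#f^++1 .
\end{equation}

\textbf{Step 2.} We compare the two residues. Choose the $t_i$ so that $t_1$ has $\lambda$-degree one and the others have $\lambda$-degree zero. Define a rational function $e$ on $Y$, of degree $\kappa'-\kappa$, by
\[ \eta=e\cdot\dlog t_1\wedge\eta' . \]
Let $x_i$ be a coordinate of $\lambda$-degree $a_i>0$ which is not identically zero on $Y$. Choose a set $I$ of $\dim Y'$ coordinates $z$ with $dz_I=\pm J'_I\eta'\neq0$. Then
\[ dx_i\wedge dz_I=\pm a_ix_iJ'_I\,e^{-1}\eta . \]

Along $y=0$, the derivatives $\partial f^-/\partial x$, $\partial f^-/\partial z$ and $\partial f^0/\partial x$ vanish, and $\partial f^0/\partial z$ depends only on $z$. By \eqref{count}, the minor complementary to $\{x_i\}\cup I$ is therefore block triangular, with square diagonal blocks. It equals $\pm J^-J'_IJ_i^+$, where $J^-$ and $J_i^+$ are polynomials. Comparison with \eqref{res} gives
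\begin{equation}\label{e}
a_i\,x_i\,e^{-1}=\pm J^-J_i^+ .
\end{equation}
Since $\langle\lambda,\theta\rangle>0$, the open sets $x_i\neq0$ cover $Y_\theta$. Hence $e^{-1}$ is regular on $Y_\theta$. Let $E\geq0$ be the $\Q$-Cartier divisor which it defines on $X_\theta$.

\textbf{Step 3.} Let $F$ be a prime divisor of $\K$. The projection maps $Y_\theta$ into $Y'_{\theta_0}$. So the restriction of $F^\theta$ to $\C(Y')$ is a multiple of $F^{\theta_0}$. By \eqref{a} and the definition of $e$,
\[ \alpha'_{\theta_0}(F)=A_{X_\theta}(F)+\ord_FE\geq1 . \]
By Proposition~\ref{criterion}, $\theta_0$ satisfies (G.1), and $K_{X_\theta}=\pi^*K_{X'}+E$ with $E$ exceptional.

Since $\rho(\theta)=\rho(\theta_0)-sK_{X_\theta}$ is ample, $E$ is negative on every curve contracted by $\pi$. Hence it contains every $\pi$-exceptional divisor. The displayed formula then shows that $X'$ is terminal. This proves (3).
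\end{proof}

We call a facet of $\Sigma$ \emph{visible} if its inner normal is negative on $\kappa$. The next lemma says that visibility survives descent.

\begin{Lem}\label{visible}
In the situation of Proposition~\ref{descent}, let $\lambda_2$ be the inner normal of a second facet of $\Sigma$. Then $\langle\lambda_2,\kappa'\rangle\leq\langle\lambda_2,\kappa\rangle$.
\end{Lem}

\begin{proof}
Choose a coordinate $x_i$, not identically zero on $Y$, whose degree lies in the second facet and not in $\Sigma'$. By \eqref{e}, the function $x_ie^{-1}$ is a nonzero polynomial function on $Y$. Hence its degree $\chi_i+\kappa-\kappa'$ lies in $\Sigma$. Now apply $\lambda_2$.
\end{proof}

\subsection{Trajectories}\label{traj}
Start from a good point $\theta$ and follow the ray $\theta+t\kappa$. If the ray leaves $\Sigma$ at a point $\theta_0$ where $\rho(\theta_0)$ is not big, we stop. If this class is big, we descend, and continue from $\theta_0$ in the direction $\kappa'$. The rank drops at each descent, so there are finitely many descents. We call the resulting path the \emph{trajectory} of $\theta$.

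We call $\theta$ \emph{general} if its trajectory meets walls only at finitely many simple points. This excludes only finitely many proper linear subspaces. Indeed, by induction on $r$, it suffices to avoid the walls and the subspaces $L+\R\kappa$, where $L$ is the intersection of two walls or an excluded subspace for a descended presentation.

Let $\theta$ be general and put $X=X_\theta$. By Propositions~\ref{flip} and~\ref{descent}, for all but finitely many $t$ the point reached at time $t$ is good, and its quotient is
\[ \Proj\bigoplus_kH^0\bigl(X,k(\rho(\theta)+tK_X)\bigr). \]
If the trajectory stops at time $t_0$, then $\rho(\theta)+tK_X$ is not big for $t=t_0$. By convexity it is not big for $t>t_0$ either.

If $K_X$ is pseudoeffective, the trajectory never stops. It eventually stays in one chamber of one presentation, and the quotient there has nef canonical class. We call this presentation and chamber the \emph{end} of $\theta$.

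\section{The categories}

Given a presentation, put $V=\A^N\times\A^c$, with new coordinates $p_j$ of degrees $-d_j$, and put $w=\sum p_jf_j$. Then
\begin{equation}\label{crit}
\Crit(w)=\Bigl\{f_1=\dots=f_c=0,\ \sum p_j\,df_j=0\Bigr\}.
\end{equation}
For generic $\theta\in\Sigma$, let $V_\theta$ be the semistable locus and put $\mD(\theta)=\MF(V_\theta)$, as in Appendix~\ref{app}.

Let $u\in X_\theta$ be a closed point over which $Z$ is smooth of codimension $c$ and $T$ acts freely. We regard $u$ as a closed orbit in $V_\theta$ with $p=0$. Let $\mD_u\subset\mD(\theta)$ consist of the objects supported on this orbit. By Theorems~\ref{local} and~\ref{knorrer}, $\mD_u$ is equivalent to the category of bounded complexes on $X_\theta$ supported at $u$. It is generated by the object $\mO_u$, whose endomorphism ring is $\C$.

\subsection{Perfect complexes}
\begin{Lem}\label{perf}
Let $\theta$ be good. There is a fully faithful functor $\Perf(\mX_\theta)\to\mD(\theta)$ whose image $\mP(\theta)$ contains every $\mD_u$. If $\mX_\theta$ is smooth, then $\mP(\theta)$ is a summand of $\mD(\theta)$.
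\end{Lem}

\begin{proof}
Let $U\subset\A^N$ be the semistable locus with the other components of $Z$ removed. By Lemma~\ref{connected} and Theorem~\ref{knorrer},
\[ D^b(\mX_\theta)\cong\MF(U\times\A^c), \]
and perfect complexes go to objects supported on $Y_\theta\times\{0\}$. This set is closed in $V_\theta$. Theorem~\ref{local} extends such objects by zero, and this extension is fully faithful.

If $Y_\theta$ is smooth, then by \eqref{crit} the set $Y_\theta\times\{0\}$ is the whole critical locus in $U\times\A^c$. It is therefore open and closed in $\Crit(w)\cap V_\theta$, and the objects supported on it form a summand.
\end{proof}

\begin{Lem}\label{summand}
Let $\theta$ be good. Let $\Phi:\mD(\theta)\to\mD$ be a fully faithful exact functor, and let $\mE$ be a summand of $\mD$. If $\Phi(\mO_u)\in\mE$ for some $u$, then $\Phi(\mP(\theta))\subset\mE$.
\end{Lem}

\begin{proof}
The line bundle on $\mX_\theta$ defined by a character of $T$ has endomorphism ring $\C$. So its image lies either in $\mE$ or in the complementary summand. It has a nonzero map to $\mO_u$, so its image lies in $\mE$. These line bundles generate $\Perf(\mX_\theta)$, since $Y_\theta$ is quasi-affine.
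\end{proof}

\subsection{Functors along a trajectory}
All the quotients along a trajectory have function field $\K$, so their general points are identified. We say that a functor \emph{preserves general points} if it takes $\mD_u$ into $\mD_u$ for general $u$.

\begin{Prop}\label{functors}
\begin{enumerate}[(1)]
\item Let $\theta_+,\theta_-\in\Sigma$ be generic points on the two sides of a simple point, and let $\lambda$ be the primitive normal of the wall which is positive on $\theta_+$. If $\langle\lambda,\kappa\rangle\leq0$, there is a fully faithful functor $\mD(\theta_-)\to\mD(\theta_+)$ onto a semiorthogonal component, and it preserves general points. If $\langle\lambda,\kappa\rangle=0$, it is an equivalence, and its inverse also preserves general points.
\item In the situation of Proposition~\ref{descent}, there is a fully faithful functor $\mD'(\theta_0)\to\mD(\theta)$ onto a semiorthogonal component, and it preserves general points.
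\end{enumerate}
\end{Prop}

\begin{proof}
(1) Take the functor $\Phi$ of Theorem~\ref{wall}. A general orbit $u$ lies in $V_{\theta_+}\cap V_{\theta_-}$, and $\Phi$ commutes with restriction to this open set. So $u$ is a connected component of the support of $\Phi(\mO_u)$. This object is indecomposable, so $u$ is its whole support. The same argument applies to the inverse of $\Phi$ when $\Phi$ is an equivalence.

(2) The $\lambda$-fixed locus in $V$, with the restriction of $w$, is the pair $(V',w')$ of the descended presentation. Take the functor $\Upsilon$ of Theorem~\ref{wall}. Let $\xi\in Y'$ lie over a general point $u\in X'$. A point $v$ in the support of $\Upsilon(\mO_u)$ is a critical point of $w$ whose limit under $\lambda$ lies in the orbit of $(\xi,0)$.

By Proposition~\ref{descent}(1) and \eqref{crit}, the critical locus coincides with $Y\times\{0\}$ near that orbit. Both sets are invariant, so $v\in Y_\theta\times\{0\}$. Its image in $X_\theta$ is the point $\pi^{-1}(u)$.
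\end{proof}

\section{Independence of the polarization}

\subsection{Comparison of ends}
We call two ends \emph{related} if their categories are equivalent by a functor which, together with its inverse, preserves general points.

\begin{Prop}\label{indep}
Consider a presentation such that the terminal projective models of $\K$ have pseudoeffective canonical class. Let $\Omega\subset\Sigma$ be a connected open set all of whose generic points are good. Then the ends of the general rational points of $\Omega$ are related.
\end{Prop}

\begin{proof}
We use induction on $r$.

\textbf{Case 1: $\kappa\in\Sigma$.} No trajectory from $\Omega$ leaves $\Sigma$. Let $\theta,\theta'\in\Omega$ be general. For $t\gg0$, the segment from $\theta+t\kappa$ to $\theta'+t\kappa$ lies in the interior of $\Sigma$ and meets only walls which contain $\kappa$. After a small perturbation it crosses them at simple points. Proposition~\ref{functors}(1), which does not require the intermediate chambers to be good, shows that the two ends are related.

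This covers $r=1$. In that case a ray could leave $\Sigma$ only at the origin, whose class is not big.

\textbf{Case 2: $\kappa\notin\Sigma$.} Every ray leaves $\Sigma$ through a visible facet. The projection $M_\R\to M_\R/\R\kappa$ maps the union of the visible facets homeomorphically onto the image of $\Sigma$. So the set $\Omega^*$ of exit points of rays from $\Omega$ is homeomorphic to a connected open subset of $\R^{r-1}$. The end of a general point is the end of its exit point.

Let $\Sigma_1$ be a visible facet, and consider the intersection of $\Omega^*$ with its relative interior. By Proposition~\ref{descent}, the generic points of this open set are good for the descended presentation. By induction, the ends are related within each of its connected components.

Any two of these components, for the same facet or for different facets, are joined by a path in $\Omega^*$ which meets faces of codimension two only at general points and avoids smaller faces. So it suffices to compare the two sides of a general point $\zeta\in\Omega^*$ of such a face $\Sigma_1\cap\Sigma_2$.

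By Lemma~\ref{visible}, $\Sigma_1\cap\Sigma_2$ is a visible facet for both descended presentations. So the trajectory of a general point of $\Sigma_i$ close to $\zeta$ leaves $\Sigma_i$ through this face, at a point close to $\zeta$, and descends a second time.

The resulting presentation is the same for $i=1$ and $i=2$. Its coordinates and equations are those whose degrees lie in the span of $\Sigma_1\cap\Sigma_2$, and its distinguished component is the projection of $Y$. Both trajectories arrive in the chamber containing $\zeta$, which is good by Proposition~\ref{descent}. By induction their ends are related.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{main}]
Take the Cox coordinates of $P$, the equations of the $D_j$, and the closure $Y$ of the preimage of $W$. The torus acts freely over the smooth locus of $P$. So these data form a presentation, and every generic ample class is good, with quotient $W$. Let $H$ be general in the sense of Section~\ref{traj}. Let $\mW_t$, $\mD_t$ and $\mP_t$ be the stack and the categories at time $t$ on its trajectory.

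Part (1) follows from Section~\ref{traj} and Lemma~\ref{connected}.

We claim that $D^b(W)$ is a summand of $\mD_0$ containing $\mP_0$. In case (A) this is Lemma~\ref{perf}. In case (B), the class $H+\sum b_jd_j$ is ample for all $b_j\geq0$. Hence a point of $V$ is semistable exactly when its image in $\A^N$ is. With $U$ as in the proof of Lemma~\ref{perf}, the critical points in $U\times\A^c$ then form an open and closed subset of $\Crit(w)\cap V_H$. The claim follows from Theorems~\ref{local} and~\ref{knorrer}.

By Proposition~\ref{functors}, we may regard the $\mD_t$ as a decreasing family of semiorthogonal components of $\mD_0$, and the inclusions preserve general points. Put
\[ \mA_t=\mD_t\cap D^b(W). \]
Each component of a semiorthogonal decomposition of $\mD_0$ is closed under direct summands of objects. It therefore splits into its parts in $D^b(W)$ and in the complementary summand. So $\mA_t$ is a semiorthogonal component of $D^b(W)$ and a summand of $\mD_t$. It contains $\mP_t$ by Lemma~\ref{summand}. This proves (2).

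If $\mW_s$ is smooth, then $\mP_s\cong D^b(\mW_s)$ is a summand of $\mD_s$, and hence of $\mA_s$. By Lemma~\ref{summand} it contains $\mP_t$ for $t\geq s$. This proves (3).

Assume that $K_W$ is pseudoeffective, and let $t\gg0$. Define $\mM$ to be the intersection of all summands of $\mD_t$ which contain $\mP_t$. Then
\[ \mP_t\subset\mM\subset\mA_t , \]
and $\mM=\mP_t$ if $\mW_t$ is smooth. By Lemma~\ref{summand}, a summand contains $\mP_t$ exactly when it contains $\mO_u$ for general $u$. So related ends give equivalent categories $\mM$. Part (4) now follows from Proposition~\ref{indep}, applied to the ample cone of $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $H$ be ample on $P$, with ample strict transform $H_X$ on $X$. This is an open condition, so we may assume that $H$ is general. Let $p$ and $q$ be the maps from a common resolution to $W$ and $X$.

Since $W$ is terminal and $K_X$ is nef, the negativity lemma shows that $W\dashrightarrow X$ extracts no divisor and that $p^*K_W-q^*K_X$ is effective. As $X$ is smooth, this difference contains every divisor of $W$ which is contracted on $X$. Put
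\[ G=p^*(H|_W+tK_W)-q^*(H_X+tK_X). \]
Then $G$ is $q$-exceptional, $-G$ is $p$-nef, and $p_*G\geq0$ for $t\gg0$. So $G\geq0$ by the negativity lemma. Hence $X=W_t$ for $t\gg0$.

By Theorem~\ref{main}, $D^b(X)$ is a semiorthogonal component of $D^b(W)$ and is equivalent to $\mM$. The same holds for $X'$.
\end{proof}

\begin{Rem}
Restriction to the open set $U\times\A^c$ of Lemma~\ref{perf} gives a functor $\mA_t\to D^b(\mW_t)$. Its composition with $\Perf(\mW_t)\to\mA_t$ is the natural inclusion, and it preserves morphisms out of perfect complexes. If $W$ is smooth, $\mA_t$ is therefore a categorical resolution of $\mW_t$ in the sense of Kuznetsov \cite{Ku}.
\end{Rem}

\appendix
\section{Matrix factorizations}\label{app}

We keep the notation of Section~4. An additional group $\C^*$ scales the $p_j$, so that $w$ has weight one. For an open set $O\subset V$ invariant under $T\times\C^*$, let $\MF(O)$ be the idempotent completion of the absolute derived category of equivariant coherent factorizations of $w$ on $O$ (see \cite{BFK}). The support of an object is the complement of the largest invariant open set on which it vanishes.

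The first statement collects the standard locality properties of these categories; see \cite{Or} and \cite{PV}.

\begin{Thm}\label{local}
Every object is supported on $\Crit(w)$. Morphisms out of an object may be computed on any invariant open neighborhood of its support. An object whose support is a disjoint union of two closed sets splits accordingly. If $S\subset O'\subset O$ are invariant, with $S$ closed in $O$ and $O'$ open, then restriction is an equivalence between the subcategories of $\MF(O)$ and $\MF(O')$ supported on $S$.
\end{Thm}

\begin{Thm}[\cite{Is}, \cite{Sh}, \cite{Hi}]\label{knorrer}
Let $U\subset\A^N$ be an invariant open set on which $Z$ has codimension $c$. Pull-back to $(Z\cap U)\times\A^c$, followed by push-forward, is an equivalence
\[ D^b([(Z\cap U)/T])\cong\MF(U\times\A^c). \]
It commutes with restriction to invariant open subsets of $U$.
\end{Thm}

The structure sheaf goes to the Koszul factorization of $\sum p_jf_j$, which is contractible wherever some $p_j$ is nonzero. Its twists by characters generate the perfect complexes. Hence perfect complexes go to objects supported on $p=0$.

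Let $\theta_0$ be a simple point on the wall $\lambda^\perp$, with $\lambda$ primitive. Let $\theta_\pm$ be nearby generic points with $\pm\langle\lambda,\theta_\pm\rangle>0$. Let $V'$ be the fixed locus of $\lambda$, with its action of $T/\lambda$. Let $S\subset V_{\theta_0}$ be the locus where the coordinates of negative $\lambda$-degree vanish. The sum of the $\lambda$-degrees of the coordinates of $V$ is $\delta=-\langle\lambda,\kappa\rangle$.

\begin{Thm}[{\cite[Section 3.5]{BFK}}]\label{wall}
Assume that $\delta\geq0$. There is a semiorthogonal decomposition of $\MF(V_{\theta_+})$ into $\delta$ copies of $\MF(V'_{\theta_0})$ and one copy of $\MF(V_{\theta_-})$. The embedding $\Phi$ of $\MF(V_{\theta_-})$ commutes with restriction to $V_{\theta_+}\cap V_{\theta_-}$. Each embedding $\Upsilon$ of $\MF(V'_{\theta_0})$ is given by pull-back to $S$, a twist by a character, push-forward, and restriction to $V_{\theta_+}$.
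\end{Thm}

\end{document}
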